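\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=31mm]{geometry}
\usepackage{hyperref}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{\bf\boldmath $k$-Planar Graphs: Queue Layouts and Quasiplanar Drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \defn{$k$-planar} if it can be drawn in the plane with at most $k$
crossings on each edge. The queue number of a $k$-planar graph is known to be
bounded, but the known explicit bounds are exponential in $k$, while complete
graphs give a lower bound of $\sqrt{k}$. We close this gap up to a
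polylogarithmic factor: every $k$-planar graph has queue number
$\Oh(\sqrt{k}\log^{15}k)$.

We also prove that every $k$-planar graph has geometric thickness
$\Oh(\sqrt{k}\log^{30}k)$. In particular, it has a simple drawing in which only
this many edges can pairwise cross. This settles the problem of making the bound
in the quasiplanarity theorem of Angelini et al.\
[\emph{J.~Combin.\ Theory Ser.~B} 2020] sublinear in $k$. Both results hold on
every fixed surface. One step of the proofs resembles the method of coloured planarisations,
developed by Hendrey, Karol and Wood and by Karol.
\end{abstract}

\section{Introduction}

A graph is \defn{$(g,k)$-planar} if it has a drawing\footnote{Definitions omitted
here are given in Section~\ref{sec:prelim}.} in a surface of Euler genus at most
$g$ such that each edge is involved in at most $k$ crossings. The $(0,k)$-planar
graphs are called \defn{$k$-planar}. Pach and T\'oth~\cite{PT97} proved that
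$n$-vertex $k$-planar graphs have $\Oh(\sqrt{k}\,n)$ edges for $k\ge1$. Hence
their edges can be partitioned into $\Oh(\sqrt{k})$ forests.

This paper shows that almost the same number of pieces suffices when all the
pieces must be laid out on one vertex ordering, or drawn with straight lines on
one point set.

\subsection{Queue Layouts}

Fix a linear ordering $<$ of the vertices of a graph $G$. Edges
$u_1v_1,\dots,u_nv_n$ form a \defn{rainbow} of size $n$ if
$u_1<\dots<u_n<v_n<\dots<v_1$. A \defn{queue} is a set of edges with no rainbow
of size $2$. The \defn{queue number} of $G$ is the least number of queues into
which $E(G)$ can be partitioned, over all orderings~\cite{HLR92,HR92}.

Dujmovi\'c, Joret, Micek, Morin, Ueckerdt and Wood~\cite{DJMMUW20} proved that
planar graphs have bounded queue number. They deduced that $(g,k)$-planar graphs
do too, with a bound exponential in $k$. Bounds for these graphs also follow from
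the product structure theorems of Dujmovi\'c, Morin and Wood~\cite{DMW23} and of
Distel, Hickingbotham, Seweryn and Wood~\cite{DHSW24}. See also the recent work
of Bekos, Da~Lozzo, Hlin\v{e}n\'y and Kaufmann~\cite{BDHK26} on track layouts.
All the explicit bounds for $k$-planar graphs that we know of in the literature
are at least exponential in $k$. The lower bound given by complete graphs is
$\sqrt{k}$, which leaves open even the type of growth. We determine the growth up
to a polylogarithmic factor.

\begin{thm}\label{thm:queue}
For all $g\ge0$ and $k\ge2$, every $(g,k)$-planar graph has queue number
$\Oh\big((g+1)^{3/2}\sqrt{k}\log^{15}k\big)$.
\end{thm}

The usual route through product structure cannot give Theorem~\ref{thm:queue}.
If every $k$-planar graph is a subgraph of $H\boxtimes P\boxtimes K_c$, with $H$
of bounded treewidth and $P$ a path, then $c\in\Omega(k)$ by the treewidth lower
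bound of Dujmovi\'c, Eppstein and Wood~\cite{DEW17}. Such products have queue
number $\Omega(c)$, since they contain $K_c$.

\subsection{Quasiplanar Drawings}

A drawing is \defn{$h$-quasiplanar} if it has no $h$ pairwise crossing edges. It
is \defn{simple} if any two edges have at most one point in common, counting
endpoints. A drawing with at most $k$ crossings per edge is trivially
$(k+2)$-quasiplanar. Angelini et al.\ improved this as follows.

\begin{thm}[\cite{Angelini20}]\label{thm:angelini}
For $k\ge2$, every graph that has a simple drawing in the plane with at most $k$
crossings per edge has a simple $(k+1)$-quasiplanar drawing.
\end{thm}

Their work leaves open whether $k+1$ can be replaced by a sublinear function of
$k$. Simplicity is the whole difficulty. Without it, one can split the graph into
$\Oh(\sqrt{k})$ forests and draw each of them without crossings on a common point
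set~\cite{PW01}.

We solve this problem using straight-line drawings, which are always simple. The
\defn{geometric thickness} of a graph is the least $t$ such that it has a
straight-line drawing in the plane whose edges can be partitioned into $t$
crossing-free sets.

\begin{thm}\label{thm:geometric}
For all $g\ge0$ and $k\ge2$, every $(g,k)$-planar graph has geometric thickness
$\Oh\big((g+1)^{5/2}\sqrt{k}\log^{30}k\big)$.
\end{thm}

Pairwise crossing edges lie in distinct crossing-free sets. So
Theorem~\ref{thm:geometric} has the following consequence, which improves on
Theorem~\ref{thm:angelini} for all large $k$. The given drawing need not be
simple.

\begin{cor}\label{cor:quasi}
For $k\ge2$, every $k$-planar graph has a straight-line, and hence simple,
$\Oh(\sqrt{k}\log^{30}k)$-quasiplanar drawing.
\end{cor}

\subsection{Coloured Planarisations}

One step of our proof resembles the coloured planarisation, introduced by Hendrey, Karol
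and Wood~\cite{HKW} and used by Karol~\cite{Karol25} to prove a product structure
theorem for string graphs. There, curves receive ordered colours, and each curve
is cut into fragments by the curves of smaller colour. Every fragment leads to a
lower level, so distances are controlled by the number of levels.

Applied directly to a $k$-planar drawing, this may take about $k$ levels. We also
cut curves into fragments by earlier objects, but the objects
that we order are separators of the planarisation. We choose them so that the
fragment at an end of an edge is cut only $\Oh(\log k)$ times, and so that each
separator is locally crossed by only $\Oh(k)$ edges. The first property confines
large rainbows to groups of $\Oh(k)$ edges and a few stars. A random vertex
colouring with $\Oh(\sqrt{k})$ colours then spreads each group over $\Theta(k)$
pairs of colours.

Several ingredients come from earlier work. Our separators are variants of
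the tripods of~\cite{DJMMUW20}. Keeping new separators away from old ones is in
the spirit of blocking partitions~\cite{DHSW24} and buffered cop
decompositions~\cite{CCLMST24}. The ordering in Lemma~\ref{lem:monotone} is that
of Wiechert~\cite{Wiechert17}, which builds on~\cite{DMW05}; we add a polynomial
bound for long directed paths. Randomness was used to obtain square-root bounds
for linear layouts by Malitz~\cite{Malitz94}. The passage from ordered colour
classes to a straight-line drawing follows Dujmovi\'c, P\'or and
Wood~\cite{DPW04}.

Section~\ref{sec:prelim} collects the standard tools.
Section~\ref{sec:planarisation} constructs the ordered separators, and
Section~\ref{sec:monotone} arranges them in a linear order.
Section~\ref{sec:proofs} proves Theorems~\ref{thm:queue}
and~\ref{thm:geometric}. Section~\ref{sec:lower} gives the lower bounds, and
Section~\ref{sec:conclusion} lists open problems.

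\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and logarithms are binary. In a \defn{drawing},
vertices are distinct points and edges are non-self-intersecting curves. No edge
passes through a vertex, there are finitely many crossings, and no three edges
cross at one point. A vertex set is \defn{connected} if it induces a connected
subgraph. For a vertex set $R$ of a graph $X$, let $N_X(R)$ be the set of
vertices outside $R$ with a neighbour in $R$. A \defn{root path} of a rooted tree
is the path from some vertex to the root.

A \defn{tree decomposition} of a graph $J$ assigns a \defn{bag} of vertices of
$J$ to each node of a tree. Each edge of $J$ lies in some bag, and the bags
containing any given vertex form a non-empty subtree.

We use two facts of Heath and Rosenberg~\cite{HR92}. If an ordering has no
rainbow of size greater than $q$, then the edges can be partitioned into $q$
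queues. A queue on $n\ge1$ vertices has fewer than $2n$ edges.

The next three lemmas are standard.

\begin{lem}[see \cite{RS84,DMW17}]\label{lem:three}
Let $S$ be a rooted spanning tree of a planar graph $J$ with at least three
vertices. Then $J$ has a tree decomposition in which each bag is the union of the
vertex sets of three root paths of $S$.
\end{lem}

To see this, extend $J$ to a triangulation. The duals of the edges outside $S$
form a tree on the faces. The bag of a face consists of the root paths of its
three vertices. The argument does not require $S$ to be a breadth-first search
tree.

\begin{lem}[see \cite{Eppstein03}]\label{lem:cut}
Let $X$ be a connected graph of Euler genus at most $g$, with a spanning tree
rooted at $\rho$. Then there is a set $Z$, consisting of $\rho$ and the vertices
of at most $2g$ root paths, such that contracting $Z$ to one vertex gives a
planar graph $X/Z$.
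\end{lem}

Indeed, take a cellular embedding of Euler genus at most $g$. A tree--cotree
decomposition leaves at most $g$ edges over. These edges and the root paths of
their ends cut the surface into a disc, so collapsing them to a point gives a
sphere.

\begin{lem}\label{lem:trees}
Consider a tree decomposition of a graph $J$.
\begin{enumerate}[(a)]
\item For any non-negative weights on $V(J)$, there is a bag $B$ such that each
component of $J-B$ has at most half of the total weight.
\item Any $n$ nodes are contained in a set $M$ of at most $2n$ nodes such that
each component of the tree minus $M$ has at most two neighbours in $M$.
\end{enumerate}
\end{lem}

Part (a) is the usual centroid argument. For (b), root the tree and add the
lowest common ancestor of each pair of the given nodes.

Finally, we need the Lov\'asz Local Lemma~\cite{EL75,AS}. Suppose that each of
finitely many events has probability at most $p$ and is mutually independent of
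all but at most $d$ of the others. If $\mathrm{e}p(d+1)\le1$, then with positive
probability none of the events occurs.

\section{Ordered Planarisations}\label{sec:planarisation}

Throughout this section, $G$ is drawn in a surface of Euler genus at most $g$
with at most $k\ge2$ crossings on each edge. Let $K:=3k+1$.

We first define a padded planarisation $X$. Put a new vertex at each crossing.
On each edge of $G$, put $k$ further vertices close to each of its two ends, so
that no crossing lies between them and that end. Discard parallel edges. Then $X$
has Euler genus at most $g$. Call the vertices of $G$ \defn{real}. Each edge $e$
of $G$ becomes a path $P_e$ in $X$, and the following properties hold.
\begin{enumerate}[(X1)]
\item Each path $P_e$ has length at most $K$, and its internal vertices are not
real.
\item Each vertex that is not real lies on at most two of the paths $P_e$.
\item Each path in $X$ with at most $K$ vertices contains at most two real
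vertices.
\end{enumerate}
Property (X3) holds because distinct real vertices are at distance at least
$2k+1$.

Assume for the rest of this section that $X$ is connected. Fix a breadth-first
search tree of $X$ with root $\rho$, and let $Z$ be given by Lemma~\ref{lem:cut}
for this tree. The \defn{layer} of a vertex $x$ is
$\lambda(x):=\lfloor\operatorname{dist}_X(\rho,x)/K\rfloor$. By (X1), the layers
of any two vertices of a path $P_e$ differ by at most $1$.

A \defn{hierarchy} of $X$ is a rooted tree whose nodes are connected subsets of
$V(X)$, called \defn{regions}. The root is $V(X)$. Each region $R$ has a
non-empty \defn{part} $Y_R\subseteq R$, and the children of $R$ are the vertex
sets of the components of $X[R\setminus Y_R]$. So the parts partition $V(X)$, and
every vertex of $N_X(R)$ lies in the part of a proper ancestor of $R$. Parts of
ancestors play the role of smaller colours in a coloured planarisation.

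For $x\in V(X)$, let $R(x)$ be the region whose part contains $x$. For
$e\in E(G)$, let $R(e)$ be the smallest region containing $V(P_e)$. Among the
regions containing $V(P_e)$, it is the only one whose part meets $P_e$. For each
integer $i\ge0$ and each region $R$, the \defn{cell} $(i,R)$ is the set of
vertices of $Y_R$ in layer $i$.

Let $H$ be the digraph on the regions with an arc $R\to R'$ whenever $Y_{R'}$
meets $N_X(R)$. Arcs point to proper ancestors, so $H$ is acyclic. Every region
other than the root has an out-neighbour, so the underlying graph of $H$ is
connected. Moreover, any two out-neighbours of a region are adjacent. Indeed,
suppose that $R\to R'$ and $R\to R''$, where $R''$ is a proper ancestor of $R'$.
Then $Y_{R''}$ has a neighbour in $R\subseteq R'$, and so $R'\to R''$.

The next lemma is the main step of the paper. Define
\[
 c:=336+2g,\qquad W:=1344K,\qquad T:=2+\lfloor\log W\rfloor .
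\]

\begin{lem}\label{lem:hierarchy}
The graph $X$ has a hierarchy such that:
\begin{enumerate}[(i)]
\item every region has out-degree at most $7$ in $H$;
\item every cell has at most $cK$ vertices, of which at most $2c$ are real;
\item for every edge $e$ of $G$ and each end $v$ of $e$, there is a directed path
in $H$ of length at most $T$ from $R(v)$ to $R(e)$.
\end{enumerate}
\end{lem}

\begin{proof}
We build the hierarchy from the top down. The part of the root is $Z$. Each other
region $R$ comes with a weight function $\omega_R\colon R\to\{0,1,2,\dots\}$ and
satisfies three invariants.
\begin{enumerate}[(I1)]
\item $X-R$ is connected.
\item $N_X(R)$ is covered by at most $12$ pairwise disjoint connected sets. Each
of them is contained in the part of a proper ancestor of $R$, and either equals
$Z$ or is disjoint from $Z$. At most $7$ parts are involved.
\item The total weight $\omega_R(R)$ is at most $W$.
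\end{enumerate}
Give weight $0$ to all vertices in the children of the root. The invariants hold
for these children since $Z$ is connected. Now let $R$ be a region, other than
the root, that satisfies the invariants.

\medskip\noindent\textbf{\textit{Legs.}}
A vertex of $R$ is \defn{near} if its distance in $X$ to $V(X)\setminus R$ is at
most $K$. The \defn{successor} of a near vertex is a fixed neighbour that is one
step closer to $V(X)\setminus R$. The successor of any other vertex of $R$ is its
parent in the breadth-first search tree, which lies in $R$.

Start at $x\in R$ and follow successors. The distance to $\rho$ decreases until
we reach a near vertex, and we do reach one because $\rho\notin R$. From then on,
the distance to $V(X)\setminus R$ decreases until we leave $R$. The vertices
visited in $R$ form a path, called the \defn{leg} of $x$. Thus a leg consists of
a subpath of a root path containing no near vertex, followed by at most $K$ near
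vertices.

\medskip\noindent\textbf{\textit{An auxiliary planar graph.}}
Fix an embedding of $X/Z$ in the sphere. By (I1), both $R$ and its complement are
connected in $X/Z$. So there is a simple closed curve $\gamma$ that separates
them, crosses each edge between them once, and meets the graph nowhere else. List
these edges in order along $\gamma$. Label each one with the set from (I2) that
contains its end outside $R$.

The sets from (I2) are disjoint and connected, and they lie in one of the two
discs bounded by $\gamma$. Hence the list of labels has no subsequence $a,b,a,b$
with $a\ne b$. A sequence on $n$ symbols with this property has at most $2n-1$
maximal constant blocks. So our list has at most $23$ blocks.

Let $J$ be obtained from $X[R]$ as follows. For each block, add a \defn{block
vertex} adjacent to the ends in $R$ of the edges of that block. Then add a vertex
$o$ adjacent to all block vertices. The blocks occupy disjoint arcs of $\gamma$,
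so $J$ is planar.

Define a spanning tree of $J$ rooted at $o$. The parent of each block vertex is
$o$. The parent of $x\in R$ is its successor, if this lies in $R$. Otherwise it
is the block vertex of the edge from $x$ to its successor. The root path of
$x\in R$ then consists of its leg, one block vertex, and $o$. Take the tree
decomposition of $J$ that Lemma~\ref{lem:three} gives for this spanning tree.

\medskip\noindent\textbf{\textit{Choosing the part.}}
Extend $\omega_R$ by zero to $V(J)$. Mark the following nodes of the tree
decomposition.
\begin{itemize}
\item For each block vertex, mark a node whose bag contains it.
\item Mark a node whose bag meets $R$.
\item Mark a node given by Lemma~\ref{lem:trees}(a). After deleting its bag, at
most three components have weight greater than $\omega_R(R)/4$. For each of them,
mark a node given by Lemma~\ref{lem:trees}(a) for the weights restricted to that
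component.
\end{itemize}
At most $23+1+4=28$ nodes are marked. Enlarge this set by
Lemma~\ref{lem:trees}(b) to at most $56$ marked nodes. Let $Y_R$ be the set of
vertices of $R$ in marked bags. Then $Y_R$ is a non-empty union of at most $168$
legs, and each child $R'$ of $R$ satisfies $\omega_R(R')\le\omega_R(R)/4$.

Say that $R$ \defn{activates} a real vertex $v$ if $v$ is an end of an edge $e$
such that some internal vertex of $P_e$ is a near vertex of $R$ lying in $Y_R$.
For each child $R'$ of $R$ and each $v\in R'$, define
\[
 \omega_{R'}(v):=
 \begin{cases}
  2\omega_R(v)+1&\text{if $R$ activates $v$,}\\
  2\omega_R(v)&\text{otherwise.}
 \end{cases}
\]

\medskip\noindent\textbf{\textit{Checking the invariants.}}
Let $R'$ be a child of $R$. The last vertex of every leg has a neighbour outside
$R$, so $(V(X)\setminus R)\cup Y_R$ is connected. Every other child of $R$ has a
neighbour in this set. This proves (I1) for $R'$.

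The nodes whose bags meet $R'$ form a subtree with no marked node. This subtree
lies in a component $D$ of the tree minus the marked nodes. Let $y\in N_J(R')$.
Then $y$ is a block vertex or a vertex of $Y_R$, so $y$ lies in a marked bag. It
also lies in a bag of $D$, together with its neighbour in $R'$. Therefore $y$
lies in the bag of one of the at most two marked neighbours of $D$.

These two bags consist of at most six legs in $Y_R$, at most six block vertices,
and $o$. So $N_X(R')$ is covered by these legs and by the at most six sets that
label these blocks. These are at most $12$ connected sets, lying in at most $7$
parts. If two of them intersect, then they lie in the same part and we replace
them by their union. This proves (I2) for $R'$.

The part $Y_R$ has at most $168K$ near vertices. By (X1) and (X2), $R$ activates
at most $4\cdot168K=W/2$ vertices. Hence
$\omega_{R'}(R')\le 2\cdot W/4+W/2=W$, which is (I3). The construction terminates
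since all parts are non-empty.

\medskip\noindent\textbf{\textit{Proofs of (i) and (ii).}}
Property (i) follows from (I2). A root path of the breadth-first search tree
meets each layer in a path with at most $K$ vertices. So the intersection of a
leg with a layer is covered by two paths with at most $K$ vertices each. Hence
every cell is covered by at most $c$ such paths, including the cells contained in
$Z$. Now (ii) follows from (X3).

\medskip\noindent\textbf{\textit{Proof of (iii).}}
Let $R_0\supset R_1\supset\dots\supset R_m=R(v)$ be the regions containing $v$.
Define the \defn{fragment} $F_i$ to be the longest subpath of $P_e$ that starts
at $v$ and stays in $R_i$. Call $i$ a \defn{cut} if $Y_{R_i}$ meets $F_i$. Let
$i_1<\dots<i_s=m$ be the cuts. If $i$ is not a cut, then $F_{i+1}=F_i$. In
particular, $F_{i_1}=P_e$ and $R_{i_1}=R(e)$.

For $j<s$, let $y_j$ be the first vertex of $F_{i_j}$ in $Y_{R_{i_j}}$, starting
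from $v$. Then $F_{i_{j+1}}=F_{i_j+1}$ is the portion of $P_e$ strictly before
$y_j$. So $y_j$ has a neighbour in $R_{i_{j+1}}$, and $R_{i_{j+1}}\to R_{i_j}$ is
an arc. Thus $H$ has a directed path of length $s-1$ from $R(v)$ to $R(e)$.

It remains to show that $s-1\le T$, and we may assume that $s\ge3$. The vertex
$y_2$ lies strictly between $v$ and $y_1$ on $P_e$, so it is an internal vertex
of $P_e$. It is at distance at most $K$ from $y_1\notin R_{i_2}$, so it is a near
vertex of $R_{i_2}$. Therefore $R_{i_2}$ activates $v$. The weight of $v$ is thus
at least $1$ in $R_{i_2+1}$, and it at least doubles at each later step. By (I3),
\[
 2^{m-i_2-1}\le\omega_{R_m}(v)\le W .
\]
Hence $s-1\le1+(m-i_2)\le2+\lfloor\log W\rfloor=T$.
\end{proof}

\section{Monotone Maps}\label{sec:monotone}

A partial map $\varphi$ from a linearly ordered set to itself is \defn{monotone}
if $\varphi(x)\le\varphi(x')$ whenever $x\le x'$ are in its domain. Compositions
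of monotone partial maps are monotone. We now cover the directed paths of
Lemma~\ref{lem:hierarchy}(iii) by few monotone maps. Since $T$ is of order
$\log k$, it is important that their number is polynomial in $T$.

\begin{lem}\label{lem:monotone}
Let $w,T\ge0$ be integers. Let $H$ be an acyclic digraph whose underlying graph
is connected. Suppose that the out-neighbourhood of every vertex is a clique of
size at most $w$. Then there is a linear ordering of $V(H)$ and a family $\Phi$
of at most $(T+1)^w$ monotone partial maps with the following property. Whenever
$H$ has a directed path of length at most $T$ from $x$ to $y$, some
$\varphi\in\Phi$ satisfies $\varphi(x)=y$.
\end{lem}

\begin{proof}
We use induction on $w$. If $w=0$, then $H$ has one vertex and the identity map
suffices. Assume that $w\ge1$.

Let $r$ be a sink of $H$. No vertex of a shortest path in the underlying graph
has two outgoing arcs on that path, because its out-neighbours are adjacent.
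Hence every shortest path ending at $r$ is directed towards $r$. The same
argument applies to a sink of any connected induced subdigraph.

Let $V_i$ be the set of vertices at distance $i$ from $r$ in the underlying
graph. For $i\ge1$, each vertex of $V_i$ has an out-neighbour in $V_{i-1}$. There
is no arc from $x\in V_i$ to $y\in V_{i+1}$. This is clear for $i=0$, and for
$i\ge1$ such a vertex $y$ would be adjacent to an out-neighbour of $x$ in
$V_{i-1}$.

Call the components of the digraphs $H[V_i]$ \defn{pieces}. Each piece satisfies
the hypotheses of the lemma with $w-1$ in place of $w$.

Let $B$ be a piece in $V_i$ with $i\ge1$, and let $b$ be a sink of $B$. Suppose
that $x\in B$ has an out-neighbour $y\in V_{i-1}$. If $x\to x'$ is an arc of $B$,
then $x'$ and $y$ are adjacent, and the arc between them must be $x'\to y$.
Following a directed path from $x$ to $b$ shows that $b\to y$. So the
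out-neighbours of $B$ in $V_{i-1}$ form a non-empty clique. Since $H$ is acyclic,
this clique has a vertex $\pi(B)$ with an arc to each of its other vertices.
Define $\pi(x):=\pi(B)$ for all $x\in B$.

Order $V(H)$ by listing $V_0,V_1,\dots$ in turn. Within $V_i$, each piece is an
interval ordered by induction. The pieces appear in the order of the vertices
$\pi(B)$, with ties broken arbitrarily. Then $\pi$ is a monotone partial map with
domain $V(H)\setminus\{r\}$.

Induction gives at most $(T+1)^{w-1}$ maps for each piece. Number them, using
empty maps if necessary, and let $\psi_h$ be the union over all pieces of the
$h$-th map. Each $\psi_h$ is monotone because the pieces are intervals. Let
\[
 \Phi:=\{\psi_h\circ\pi^j : 1\le h\le(T+1)^{w-1},\ 0\le j\le T\}.
\]

Consider a directed path of length at most $T$ from $x\in V_i$ to
$y\in V_{i-j}$. Then $0\le j\le T$. By induction on $a\in\{1,\dots,j\}$, the
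first vertex of the path in $V_{i-a}$ is equal to $\pi^a(x)$ or is an
out-neighbour of it, and all vertices of the path in $V_{i-a}$ lie in the piece
containing $\pi^a(x)$.

It follows that the piece containing $y$ has a directed path of length at most
$T$ from $\pi^j(x)$ to $y$. For $j=0$ this is the given path. For $j\ge1$, the
possible extra first arc replaces the arc by which the given path entered
$V_{i-j}$. Hence $y=\psi_h(\pi^j(x))$ for some $h$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

Let $<$ be a linear ordering of $V(G)$. A \defn{reversal} of size $n$ is a
matching $u_1v_1,\dots,u_nv_n$ with $u_1<\dots<u_n$ and $v_1>\dots>v_n$. Given a
vertex colouring, not necessarily proper, the reversal is \defn{uniform} if
$u_1,\dots,u_n$ all have the same colour and $v_1,\dots,v_n$ all have the same
colour. Both main theorems follow from the next proposition.

\begin{prop}\label{prop:main}
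For all $g\ge0$ and $k\ge2$ there are integers
\[
 q\in\Oh\big(\sqrt{(g+1)k}\big)\qquad\text{and}\qquad
 \kappa\in\Oh\big((g+1)\log^{15}k\big)
\]
such that every $(g,k)$-planar graph $G$ has a vertex ordering and a vertex
colouring with $q$ colours in which every uniform reversal has size at most
$\kappa$.
\end{prop}

\begin{proof}
Use the notation of Section~\ref{sec:planarisation}. We may assume that $X$ is
connected. Otherwise, treat its components separately and concatenate their
orderings; then every reversal lies in one component.

Take the hierarchy from Lemma~\ref{lem:hierarchy}. Apply
Lemma~\ref{lem:monotone} to $H$ with $w=7$, obtaining an ordering of the regions
and a family $\Phi$. Order the cells $(i,R)$ lexicographically, first by layer
and then by region. Let $<$ order $V(G)$ by cell, and arbitrarily within each
cell.

\medskip\noindent\textbf{\textit{Top cells.}}
Call an edge $e$ of $G$ \defn{pinned} if it has an end in $Y_{R(e)}$, and let
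$x_e$ be such an end. Otherwise call $e$ \defn{free}, and let $x_e$ be any vertex
of $P_e$ in $Y_{R(e)}$. The \defn{top cell} of $e$ is the cell
$z(e):=(\lambda(x_e),R(e))$, which contains $x_e$. By (X2) and
Lemma~\ref{lem:hierarchy}(ii), each cell is the top cell of at most $2cK$ free
edges. Also, each cell is the top cell of at most $2c$ pinned edges from any one
matching.

Let $v$ be an end of $e$. By Lemmas~\ref{lem:hierarchy}(iii)
and~\ref{lem:monotone}, there are $\varphi\in\Phi$ and $\delta\in\{-1,0,1\}$ such
that
\begin{equation}\label{eq:type}
 z(e)=\big(\lambda(v)+\delta,\ \varphi(R(v))\big).
\end{equation}
Fix such a pair $(\varphi,\delta)$ and call it the \defn{type} of $e$ at $v$.
There are at most $N:=3(T+1)^7$ types. Equation~\eqref{eq:type} has two
consequences.
\begin{enumerate}[(A)]
\item The edges incident to a given vertex have at most $N$ distinct top cells.
\item If $v<v'$ and the type of $e$ at $v$ equals the type of $e'$ at $v'$, then
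$z(e)\le z(e')$.
\end{enumerate}
To check (B), note that $\lambda(v)\le\lambda(v')$. If this inequality is strict,
then $z(e)$ is in an earlier layer than $z(e')$. Otherwise $R(v)\le R(v')$, and
we use the monotonicity of $\varphi$.

\medskip\noindent\textbf{\textit{The colouring.}}
Define
\[
 q:=\big\lceil\sqrt{2cK}\,\big\rceil,\qquad
 M:=\max\big\{11,\ \big\lceil\log\big(\mathrm{e}q^2(4cKN+1)\big)\big\rceil\big\}.
\]
Colour the vertices of $G$ independently and uniformly at random with $q$
colours. For each cell $z$, let $A_z$ be the following event: for some colours
$a$ and $b$, possibly equal, there is a matching of $M$ free edges with top cell
$z$, each having one end coloured $a$ and the other end coloured $b$.

The edges of a matching are coloured independently. Since $q^2\ge2cK$, and since
$M!\ge4^M$ for $M\ge11$,
\[
 \Pr(A_z)\le q^2\binom{2cK}{M}\Big(\frac{2}{q^2}\Big)^{M}
 \le q^2\,\frac{2^M}{M!}\le q^2\,2^{-M}.
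\]
The event $A_z$ is determined by the colours of the at most $4cK$ ends of the
free edges with top cell $z$. By (A), it is mutually independent of all but at
most $4cKN$ of the other events. By the choice of $M$ and the Local Lemma, there
is a colouring in which no event $A_z$ occurs. Fix such a colouring.

\medskip\noindent\textbf{\textit{Uniform reversals.}}
Let $e_i=u_iv_i$, for $i\in\{1,\dots,n\}$, form a uniform reversal. Partition its
edges into at most $N^2$ classes according to the types of $e_i$ at $u_i$ and at
$v_i$.

Suppose that $e_i$ and $e_j$ are in the same class, with $i<j$. Applying (B) to
$u_i<u_j$ gives $z(e_i)\le z(e_j)$. Applying (B) to $v_j<v_i$ gives
$z(e_j)\le z(e_i)$. So all edges of a class have the same top cell $z$. At most
$2c$ of them are pinned. Fewer than $M$ of them are free, since $A_z$ does not
occur. Therefore
\[
 n\le\kappa:=N^2(2c+M).
\]
Finally, $N^2\in\Oh(\log^{14}k)$ and $2c+M\in\Oh(g+\log k)$, so $\kappa$ is as
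claimed.
\end{proof}

\subsection{Queue Number}

\begin{proof}[Proof of Theorem~\ref{thm:queue}]
Take the ordering $<$ and the colouring from Proposition~\ref{prop:main}, with
colours $1,\dots,q$. Define a new ordering $\prec$ by sorting the vertices first
by colour and then by $<$.

Consider a rainbow $u_1\prec\dots\prec u_n\prec v_n\prec\dots\prec v_1$. Let
$a_i$ and $b_i$ be the colours of $u_i$ and $v_i$. Then
$a_1\le\dots\le a_n\le b_n\le\dots\le b_1$. The difference $b_i-a_i$ lies in
$\{0,\dots,q-1\}$, and it decreases whenever the pair $(a_i,b_i)$ changes. So at
most $q$ distinct pairs occur.

The edges with a given pair of colours form a uniform reversal with respect to
$<$. Hence $n\le q\kappa$. Thus $G$ has queue number at most
$q\kappa\in\Oh((g+1)^{3/2}\sqrt{k}\log^{15}k)$.
\end{proof}

\subsection{Geometric Thickness}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
Again take the ordering and the colouring from Proposition~\ref{prop:main}. A
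rainbow inside one colour class is a uniform reversal. So each colour class
induces a graph with queue number at most $\kappa$. Every subgraph of this graph
has average degree less than $4\kappa$, so it has a proper $4\kappa$-colouring.
We may therefore refine the colour classes into independent sets
$C_1,\dots,C_t$, where $t\le4\kappa q$.

Fix $i<j$. For edges $uv$ and $u'v'$ with $u,u'\in C_i$ and $v,v'\in C_j$, write
$uv\lhd u'v'$ if $u<u'$ and $v>v'$. This is a strict partial order whose chains
are uniform reversals. So the edges between $C_i$ and $C_j$ can be partitioned
into $\kappa$ antichains $E_{ij}^1,\dots,E_{ij}^{\kappa}$, some possibly empty.

Place the vertices of $C_i$ on the vertical line $x=i$, within distance
$\varepsilon$ of the point $p_i:=(i,i^2)$, from bottom to top in the order $<$.
Draw the edges straight. The points $p_i$ are in strictly convex position, so for
small $\varepsilon>0$ no edge passes through a vertex. Two edges between $C_i$
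and $C_j$ cross exactly when they are comparable under $\lhd$. Hence each set
$E_{ij}^h$ is crossing-free.

The segment $p_ip_j$ has slope $i+j$. So distinct pairs $\{i,j\}$ with the same
sum give disjoint parallel segments. For small $\varepsilon$, it follows that the
set
\[
 \bigcup_{i<j,\ i+j=s}E_{ij}^h
\]
is crossing-free for all $s$ and $h$. These sets partition $E(G)$, and there are
at most $2t\kappa\le8\kappa^2q$ of them. A small perturbation puts the drawing in
general position and creates no new crossing pairs. Since
$8\kappa^2q\in\Oh((g+1)^{5/2}\sqrt{k}\log^{30}k)$, the theorem follows.
\end{proof}

\section{The Square Root is Necessary}\label{sec:lower}

We record the well-known example showing that the exponent $1/2$ in our results
cannot be lowered. Let $n:=\lfloor2\sqrt{k}\rfloor+2$, and draw $K_n$ with
straight edges and with its vertices in convex position. An edge with $i$
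vertices on one side is crossed $i(n-2-i)\le(n-2)^2/4\le k$ times. So $K_n$ is
$k$-planar.

\medskip\noindent\textbf{\textit{Queue number:}}
Every ordering of $K_n$ has a rainbow of size $\lfloor n/2\rfloor>\sqrt{k}$. So
for fixed $g$, Theorem~\ref{thm:queue} is optimal up to a polylogarithmic factor.

\medskip\noindent\textbf{\textit{Geometric thickness:}}
A crossing-free set has fewer than $3n$ edges. So $K_n$ has geometric thickness
at least $(n-1)/6\ge\sqrt{k}/3$, and the same conclusion holds for
Theorem~\ref{thm:geometric}.

\medskip\noindent\textbf{\textit{Pairwise crossing edges:}}
Pach, Rubin and Tardos~\cite{PRT21} proved that any $n$ points in general
position determine $n^{1-o(1)}$ pairwise crossing segments. So every
straight-line drawing of $K_n$ has $k^{1/2-o(1)}$ pairwise crossing edges. Thus
the exponent in Corollary~\ref{cor:quasi} is optimal for straight-line drawings.

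\section{Conclusion}\label{sec:conclusion}

The maximum queue number and the maximum geometric thickness of $k$-planar graphs
are both $\sqrt{k}$ up to polylogarithmic factors. We have not tried to optimise
these factors, and three questions remain. Is either maximum $\Theta(\sqrt{k})$?
What is the correct joint dependence on $g$ and $k$? Is the exponent in
Corollary~\ref{cor:quasi} still optimal when arbitrary simple drawings are
allowed?

\end{document}
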